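\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{Proof}{\par\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\act}[2]{{}^{#1}#2}

\title{Tangle invariants from categorical groups and racks of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Faria Martins and Picken that a finite
crossed module $\partial\colon E\to G$ with a Reidemeister pair yields an invariant
of tangles or of framed tangles. The pair makes the group $E\rtimes G$ into a rack,
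and the weight of a diagram coloured by this rack can be read off from its
end-points. No weight then has to be computed in order to check a move. The proof
also shows that the two extra axioms imposed in the framed case are redundant.
\end{abstract}

\section*{Introduction}

Counting the colourings of a knot diagram by a rack or a quandle \cite{J,FR} is one
of the easiest ways to obtain an invariant, because the axioms of these structures
are transcriptions of the Reidemeister moves. The count can be refined by giving each
colouring a weight, as in quandle cohomology \cite{CJKLS}. Faria Martins and Picken
\cite{FMP1,FMP2} found a non-abelian refinement of this kind, which includes the
rack and quandle cocycle invariants and the Eisermann invariant. Given a crossed
module $\partial\colon E\to G$, they colour arcs by elements of $G$ and weight
crossings by two functions $\psi,\phi\colon G\times G\to E$, forming a Reidemeister
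pair. Their main theorem says that the resulting state sum is an invariant of
tangles, or of framed tangles.

The weight of a coloured diagram is an ordered product in $E$, each factor being
twisted by the colours of the strands to its left. It therefore depends, on the face
of it, on the position of the diagram in the plane. The proof in \cite{FMP1}, which
is retained in \cite{FMP2} and is the only earlier one that we know, goes through the
fifteen relations presenting the category of tangles. For each relation it extracts
an equation in $E$ from the two diagrams and deduces that equation from the axioms.
Rotated crossings, the differently oriented second Reidemeister moves, single curls
and double curls all receive their own calculations.

These calculations can be dispensed with. Take the formulae governing the colours at
a crossing, erase the symbol $\partial$, and read them in the semidirect product
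$\Gamma=E\rtimes G$. The axioms of a Reidemeister pair then say that $\Gamma$ is a
rack (Lemma \ref{rack}). Moreover, the weight of a $\Gamma$-coloured diagram is the
product of its bottom colours divided by the product of its top colours (Lemma
\ref{boundary}). A move does not alter the colours at the end-points, so it cannot
alter the weight. This one argument treats all moves, framed or not. The list of
moves is consulted only for the elementary fact about unweighted rack colourings in
Lemma \ref{local}, whose proof we include. The only result quoted without proof is
the standard description of isotopy by moves, on which \cite{FMP1} also rests.

The idea of encoding a cocycle in a larger rack is an old one. Abelian extensions of
quandles appear in \cite{CKS} and general extensions in \cite{AG}. Extensions coming
from groups, and invariants with twisted abelian coefficients, are studied in
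\cite{CEGS}. The closest precedent for our argument is due to Carter, Elhamdadi,
Nikiforou and Saito \cite{CENS}, who interpret the quandle cocycle invariant as the
obstruction to lifting a colouring to an abelian extension. What we add is the rack
$\Gamma$ of an arbitrary Reidemeister pair, and the use of its group law to prove
invariance.

Section \ref{xmod} fixes notation. Section \ref{col} recalls the state sum and proves
the main theorem (Theorem \ref{main}). In Section \ref{ex}, which is not needed for
the proof, we identify $\Gamma$ in two familiar cases.

\section{Crossed modules and their groups of morphisms}\label{xmod}

\begin{Definition}[Crossed module]
A crossed module $\Gc$ consists of a homomorphism of groups $\partial\colon E\to G$
and a left action $(g,c)\mapsto\act{g}{c}$ of $G$ on $E$ by automorphisms, with
\[
\partial(\act{g}{c})=g\,\partial(c)\,g^{-1},\qquad
\act{\partial(b)}{c}=bcb^{-1}\qquad (g\in G,\ b,c\in E).
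\]
\end{Definition}

Let $\Gamma=E\rtimes G$. Its elements are written $bg$, with $b\in E$ and $g\in G$,
and $gcg^{-1}=\act{g}{c}$ for $c\in E$. By the first axiom,
\[
\pi\colon\Gamma\to G,\qquad \pi(bg)=\partial(b)\,g,
\]
is a surjective homomorphism extending $\partial$. By the second,
$(bg)\,c\,(bg)^{-1}=\act{\partial(b)g}{c}$, that is,
\begin{equation}\label{push}
x\,c=\big(\act{\pi(x)}{c}\big)\,x\qquad (x\in\Gamma,\ c\in E).
\end{equation}

The group $\Gamma$ is the group of morphisms of the categorical group
$\mathcal{C}(\Gc)$ associated with $\Gc$ \cite{BS}. The element $bg$ is an arrow
$g\to\partial(b)g$ with label $b$, the tensor product is multiplication in $\Gamma$,
and an arrow labelled $b$ followed by one labelled $c$ has label $cb$.

\section{Reidemeister colourings of tangle diagrams}\label{col}

\subsection{Sliced diagrams and their moves}

Tangles are oriented, and isotopies fix their end-points. A \emph{sliced diagram} is
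a stack of horizontal strips, each containing vertical lines and at most one
elementary piece. The elementary pieces are the cups and caps, with either
orientation, and two crossings $\sigma_+$ and $\sigma_-$, of signs $+1$ and $-1$,
whose strands both point downwards. The over-strand starts at the top right in
$\sigma_+$ and at the top left in $\sigma_-$. We disregard level-preserving isotopies
and strips containing only vertical lines, since neither affects anything defined
below. Framed tangles are drawn with the blackboard framing.

\begin{Theorem}[{\cite{Tu,FY}; see \cite[XII.2.2]{K}, \cite[Chapter 3]{O}}]\label{moves}
Sliced diagrams of isotopic tangles are connected by a finite sequence of the
following moves and their inverses.
\begin{itemize}
\item[\rm M0.] Exchange the heights of two elementary pieces lying side by side;
straighten a zigzag; or replace a crossing turned clockwise through a half-turn, by
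means of cups and caps, with the same crossing turned anticlockwise.
\item[\rm M1.] Remove a curl from a strand.
\item[\rm M2.] Separate two strands, parallel or antiparallel, one of which passes
twice over the other, at crossings of opposite signs.
\item[\rm M3.] Apply the braid relation to three crossings $\sigma_-$.
\end{itemize}
For framed tangles the same holds with {\rm M1} replaced by:
\begin{itemize}
\item[\rm M1$'$.] Remove two consecutive curls of opposite signs from a strand.
\end{itemize}
\end{Theorem}

Each move replaces a diagram $L$, lying in a rectangle with only vertical lines on
either side of it, by a diagram $L'$ with the same end-points. Neither $L$ nor $L'$
has a closed component. Each of their strands runs from an \emph{incoming} end to an
\emph{outgoing} end.

\subsection{Colourings by a rack}

\begin{Definition}[Rack and rack colouring]\label{defrack}
A rack is a set $R$ with operations $\tl$ and $\tr$ such that, for every $x$, the
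maps $\rho_x\colon y\mapsto y\tl x$ and $y\mapsto x\tr y$ are mutually inverse, and
\begin{equation}\label{sd}
(x\tl y)\tl u=(x\tl u)\tl(y\tl u)\qquad(x,y,u\in R).
\end{equation}
It is a quandle if also $x\tr x=x$ for all $x$. An $R$-colouring of a diagram assigns
elements of $R$ to its arcs so that, at each crossing, the colours read from left to
right have the following form, $x$ being the colour of the over-arc:
\begin{equation}\label{table}
\begin{array}{c|cc}
 & \sigma_+ & \sigma_-\\ \hline
\textrm{top} & (x\tr y,\ x) & (x,\ y\tl x)\\
\textrm{bottom} & (x,\ y) & (y,\ x)
\end{array}
\end{equation}
\end{Definition}

The next lemma is classical; see \cite{FR}, and \cite{N} for the treatment of curls.

\begin{Lemma}\label{local}
Let $L$ and $L'$ be the two sides of a move, and let $R$ be a rack, assumed to be a
quandle if the move is {\rm M1}. Any choice of colours at the outgoing ends extends
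uniquely to an $R$-colouring of $L$, and uniquely to one of $L'$. These two
colourings agree at the incoming ends.
\end{Lemma}
\begin{Proof}
Follow the strands backwards. By \eqref{table}, passing under an arc coloured $x$ at
a crossing of sign $\varepsilon$ applies $\rho_x^{-\varepsilon}$ to the colour. In
M0, M2 and M3 the strands can be listed so that each passes only under earlier ones,
and colouring them in that order gives existence and uniqueness. In M0 both sides
have the same arcs and crossings. In M2 the lower strand undergoes $\rho_x$ and
$\rho_x^{-1}$, in some order. In M3, bottom colours $x,y,u$ produce the top colours
$u$, $y\tl u$, and one or the other side of \eqref{sd}.

Now consider a curl of sign $\varepsilon$, with outgoing colour $y$ and incoming
colour $z$. Its relation is $z=\rho_x^{-\varepsilon}(y)$, where $x$ stands for $y$ or
for $z$, according to the type of curl. By \eqref{sd} this relation implies
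$\rho_z=\rho_x^{-\varepsilon}\rho_y\rho_x^{\varepsilon}$, and so $\rho_z=\rho_y$ in
both cases. The two possible relations are therefore equivalent, with unique solution
$z=\rho_y^{-\varepsilon}(y)$. Since $\rho_z=\rho_y$, a second curl of the opposite
sign restores the colour $y$, which settles M1$'$. In a quandle $z=y$, which settles
M1.
\end{Proof}

\subsection{Reidemeister pairs and the state sum}

The definitions in this subsection are those of \cite{FMP1}. Fix a crossed module
with $G$ finite; as in \cite{FMP2}, the group $E$ may be infinite. Given a pair
$\Phi=(\psi,\phi)$ of functions $G\times G\to E$, put
\begin{equation}\label{opsG}
X\tr Y=\partial\psi(X,Y)^{-1}\,XYX^{-1},\qquad
Y\tl X=X^{-1}\,\partial\phi(X,Y)^{-1}\,YX .
\end{equation}

\begin{Definition}[Reidemeister pair]\label{pair}
The pair $\Phi$ is an unframed Reidemeister pair if, for all $X,Y,U\in G$,
\begin{gather}
\psi(X,X)=1,\tag{R1}\label{R1}\\
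\phi(X,Y)\,\psi(X,Y\tl X)=1,\tag{R2}\label{R2}\\
\phi(Y,X)\;\act{Y}{\phi(U,X\tl Y)}\;\phi(U,Y)
=\act{X}{\phi(U,Y)}\;\phi(U,X)\;\act{U}{\phi(Y\tl U,X\tl U)}.\tag{R3}\label{R3}
\end{gather}
It is a framed Reidemeister pair if it satisfies \eqref{R2}, \eqref{R3} and two
further conditions: {\rm (i)} for each $Z\in G$ there is exactly one $A=f(Z)$ with
$\partial\phi(A,Z)\,A=Z$; {\rm (ii)} the maps $f$ and $A\mapsto A\tr A$ are mutually
inverse.
\end{Definition}

When arcs carry elements of a group, a horizontal line between strips spells a word
$\omega$, in which a downward strand coloured $x$ contributes $x$ and an upward one
contributes $x^*$. Let $m(\omega)$ be the product of the letters from left to right,
with $x^*$ read as $x^{-1}$. A tangle is \emph{$G$-enhanced} if its end-points carry
elements of $G$, and so spell words $\omega$ at the top and $\omega'$ at the bottom.

\begin{Definition}[State sum]
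A Reidemeister colouring $F$ of a sliced diagram $D$ is a colouring of its arcs by
$G$ which obeys \eqref{table} for the operations \eqref{opsG}. A crossing with
over-arc $X$ and lower under-arc $Y$ has weight $\psi(X,Y)$ if it is $\sigma_+$, and
$\phi(X,Y)$ if it is $\sigma_-$. Let $c_1,\dots,c_n$ be these weights, from top to
bottom, and let $P_i\in G$ be the value of $m$ on the strands to the left of the
$i$-th crossing. The weight of $F$ is
\begin{equation}\label{weight}
e(F)=\act{P_n}{c_n}\cdots\act{P_2}{c_2}\;\act{P_1}{c_1}\in E .
\end{equation}
Writing $C_\Phi(D,\omega,\omega')$ for the set of Reidemeister colourings with top
word $\omega$ and bottom word $\omega'$, the state sum is
\[
\langle\omega|I_\Phi(D)|\omega'\rangle
=\sum_{F\in C_\Phi(D,\omega,\omega')}e(F)\ \in\ \mathbb{N}[E].
\]
\end{Definition}

In \cite{FMP1}, $e(F)$ is the arrow $m(\omega)\to m(\omega')$ of $\mathcal{C}(\Gc)$
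obtained by tensoring within strips and composing the strips, where crossings are
labelled by their weights and all other pieces by $1$. By the rules at the end of
Section \ref{xmod}, the label of this arrow is \eqref{weight}. Its source is fixed by
the enhancement, so we identify the arrow with its label.

\subsection{The rack of morphisms and the invariance of the state sum}

From now on $X,Y,U$ denote the images under $\pi$ of elements $x,y,u\in\Gamma$.
Erasing $\partial$ from \eqref{opsG} gives two operations on $\Gamma$:
\begin{equation}\label{opsGamma}
x\tr y=\psi(X,Y)^{-1}\,xyx^{-1},\qquad y\tl x=x^{-1}\,\phi(X,Y)^{-1}\,yx .
\end{equation}
The map $\pi$ carries them to the operations \eqref{opsG}. We can rewrite
\eqref{opsGamma} as
\begin{equation}\label{swap}
xy=\psi(X,Y)\,(x\tr y)\,x,\qquad yx=\phi(X,Y)\,x\,(y\tl x).
\end{equation}
In words: at either crossing in \eqref{table}, \emph{the product of the bottom
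colours is the weight times the product of the top colours.}

\begin{Lemma}\label{rack}
If \eqref{R2} and \eqref{R3} hold, then $\Gamma$ and $G$ are racks. If \eqref{R1}
also holds, they are quandles.
\end{Lemma}
\begin{Proof}
The axioms are identities and $\pi$ is onto, so it is enough to treat $\Gamma$. By
\eqref{R2},
\[
x\tr(y\tl x)=\psi(X,Y\tl X)^{-1}\phi(X,Y)^{-1}\,y=y .
\]
Applying $\pi$, we see that $Y\mapsto Y\tl X$ is injective, and hence permutes the
finite set $G$. On the fibre $\pi^{-1}(Y)$, the map $\rho_x$ multiplies on the left
and right by fixed elements, so it sends this fibre onto $\pi^{-1}(Y\tl X)$. Thus
$\rho_x$ is bijective, with inverse $y\mapsto x\tr y$.

Next, reverse the product $xyu$ by three applications of the second formula in
\eqref{swap}, moving each weight to the front by \eqref{push}. Starting with the
left pair or with the right pair gives, respectively,
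\begin{align*}
xyu&=\phi(Y,X)\;\act{Y}{\phi(U,X\tl Y)}\;\phi(U,Y)
      \cdot u\,(y\tl u)\,\big((x\tl y)\tl u\big),\\
xyu&=\act{X}{\phi(U,Y)}\;\phi(U,X)\;\act{U}{\phi(Y\tl U,X\tl U)}
      \cdot u\,(y\tl u)\,\big((x\tl u)\tl(y\tl u)\big).
\end{align*}
So \eqref{R3} is equivalent to \eqref{sd}. Finally $x\tr x=\psi(X,X)^{-1}x$, so
\eqref{R1} is equivalent to $x\tr x=x$.
\end{Proof}

The following is the telescoping calculation familiar from van Kampen diagrams.

\begin{Lemma}\label{boundary}
If $\widetilde F$ is a $\Gamma$-colouring of a sliced diagram, with top word
$\widetilde\omega$ and bottom word $\widetilde\omega'$, then
\[
e(\pi\widetilde F)=m(\widetilde\omega')\,m(\widetilde\omega)^{-1}.
\]
\end{Lemma}
\begin{Proof}
Move a horizontal line down the diagram and watch the product $m\in\Gamma$ along it.
A cup or cap deletes or inserts $xx^{-1}$ or $x^{-1}x$, which changes nothing. Just
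above the $i$-th crossing write $m=pq$, where $p$ comes from the strands to the left
of the crossing, so that $\pi(p)=P_i$. By \eqref{swap} and \eqref{push}, the product
just below is $p\,c_i\,q=(\act{P_i}{c_i})\,pq$. Altogether $m$ is multiplied on the
left by \eqref{weight}.
\end{Proof}

\begin{Theorem}\label{main}
The state sum $I_\Phi$ is an invariant of framed $G$-enhanced tangles whenever $\Phi$
satisfies \eqref{R2} and \eqref{R3}, and in particular for every framed Reidemeister
pair. For every unframed Reidemeister pair it is an invariant of $G$-enhanced
tangles.
\end{Theorem}
\begin{Proof}
By Theorem \ref{moves} it suffices to compare diagrams $D$ and $D'$ related by a
single move $L\to L'$. By Lemma \ref{rack}, Lemma \ref{local} applies to this move
for both $G$ and $\Gamma$.

For $G$, it gives a bijection $F\mapsto F'$ between the Reidemeister colourings of
$L$ and of $L'$, which preserves the colours at all ends. Given $F$, choose preimages
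in $\Gamma$ of its outgoing colours, and extend them to $\Gamma$-colourings
$\widetilde F$ of $L$ and $\widetilde F'$ of $L'$. By uniqueness,
$\pi\widetilde F=F$ and $\pi\widetilde F'=F'$. Since $\widetilde F$ and
$\widetilde F'$ agree at all ends, Lemma \ref{boundary} gives $e(F)=e(F')$.

Replacing $F$ by $F'$ inside the rectangle, and keeping all colours outside it, is a
bijection $C_\Phi(D,\omega,\omega')\to C_\Phi(D',\omega,\omega')$. In
\eqref{weight}, the crossings in the rectangle are consecutive and contribute
$\act{P}{e(F)}=\act{P}{e(F')}$, where $P$ is the value of $m$ on the lines to the
left of the rectangle. The other factors are unchanged. Hence the two state sums
agree term by term.
\end{Proof}

\begin{Remark}\rm
Only the colouring inside the rectangle was lifted to $\Gamma$. A global lift need
not exist: by Lemma \ref{boundary}, a colouring of a link diagram with $e(F)\neq1$
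never has one.
\end{Remark}

\begin{Remark}\rm
Conditions (i) and (ii) of Definition \ref{pair} were not used, and they follow from
\eqref{R2} and \eqref{R3}. Indeed, the equation in (i) says that $Z\tl A=A$, that is,
$Z=A\tr A$. By the discussion of curls in Lemma \ref{local}, applied to the rack $G$,
this is equivalent to $A=Z\tl Z$. The formulae in the proof of Lemma \ref{rack} also
give the converse of that lemma. Thus $\Phi$ is a framed Reidemeister pair exactly
when \eqref{opsGamma} makes $\Gamma$ a rack, and an unframed one exactly when it
makes $\Gamma$ a quandle.
\end{Remark}

\section{Examples}\label{ex}

\subsection{Pairs derived from rack cocycles}

Let a finite group $G$ carry a rack structure, unrelated to its multiplication. Let
$V$ be an abelian group and $w\colon G\times G\to V$ a function. Following
\cite{FMP1}, take $E=G\times V$, with $\partial$ the first projection and with $G$
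acting by conjugation on the first factor, and set
\[
\phi(X,Y)=\big(YX(Y\tl X)^{-1}X^{-1},\,-w(Y,X)\big),\qquad
\psi(X,Y)=\phi(X,X\tr Y)^{-1}.
\]
The map $(h,v)g\mapsto(g,hg,v)$ is an isomorphism of groups
$\Gamma\to G\times G\times V$, under which
\[
(g,Y,v)\tl(g',X,v')=\big(g'^{-1}gg',\ Y\tl X,\ v+w(Y,X)\big).
\]
This operation satisfies \eqref{sd} exactly when $w$ is a rack $2$-cocycle. In that
case $\Gamma$ is the product of the conjugation quandle of $G$ with the abelian
extension defined by $w$, as in \cite{CKS,CENS}.

\subsection{Pairs for a crossed module with trivial boundary map}

If $\partial$ is trivial, then $E$ is a $G$-module, which we write additively, and
\eqref{opsG} is conjugation in $G$. For $a,b\in E$, formula \eqref{opsGamma} becomes
\[
(a,Y)\tl(b,X)=\Big(X^{-1}\big(a+(Y-1)b-\phi(X,Y)\big),\ X^{-1}YX\Big).
\]
For a Reidemeister pair, this is an extension of the conjugation quandle by a quandle
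module and a generalised rack $2$-cocycle, in the sense of \cite{AG,CEGS}.

\end{document}
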